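\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=(\roman*),itemsep=1mm,topsep=1mm}
\setlist[enumerate,2]{label=(\alph*),itemsep=0.5mm,topsep=1mm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GEV}{\mathrm{GEV}}
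\newcommand{\MDA}{\mathrm{MDA}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\indist}{\overset{\mathrm{d}}{\longrightarrow}}

\title{Limit Laws and Domains of Attraction\\ for Maxima under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit laws of linearly normalized maxima of identically distributed random variables are classified when the copulas of the sequence are fixed and the marginal distribution varies. The only assumption is that some margin gives a continuous limit. If the copula diagonals do not tend to zero, every nondegenerate law that is bounded below occurs. If they do, the limits either form a single type or are exactly the compositions of one distortion function with all generalized extreme value distributions. The last case is characterized by a limit condition on the diagonals, and its domains of attraction are obtained from the classical ones through one homeomorphism of the unit interval. These results remove the structural assumptions from the Fisher--Tippett--Gnedenko theorem of Herrmann, Hofert and Ne\v{s}lehov\'a, show that their sufficient condition on the margin is necessary, and cover the equicorrelated Gaussian sequence, which lies outside their theory. Exchangeable examples show that each case occurs.
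\end{abstract}

\noindent\textbf{Keywords}\\
copula diagonal, convergence of types, dependent sequences, distortion function, domain of attraction, maxima

\smallskip
\noindent\textbf{MSC2010}\\
60G70, 60F05, 62H05

\section{Introduction}

Let $X_1,X_2,\ldots$ be random variables that share a distribution function $F$ but may be dependent, and put $M_n=\max(X_1,\dots,X_n)$. This article is concerned with the limit relation
\begin{equation}\label{eq:central}
\frac{M_n-d_n}{c_n}\indist G,
\end{equation}
in which $c_n>0$ and $d_n$ are constants and $G$ is a nondegenerate distribution function. We ask which $G$ are compatible with a given dependence structure, and which margins $F$ lead to each of them.

For iid variables the answers go back to \citet{FT} and \citet{Gn}. Write $\Lambda(x)=\exp(-\e^{-x})$ and
\[
h_\xi(t)=\frac{\e^{\xi t}-1}{\xi}\quad(\xi\neq0),\qquad h_0(t)=t .
\]
The possible limits are the distribution functions $H_{\xi,\mu,\sigma}$ of $\mu+\sigma h_\xi(Y)$, where $Y\sim\Lambda$, $\xi,\mu\in\IR$ and $\sigma>0$. They form the generalized extreme value class $\GEV$. We write $F\in\MDA(H)$ if $F^n(c_n^*x+d_n^*)\to H(x)$ for all $x$ and suitable $c_n^*>0$ and $d_n^*$; this notation always refers to the iid case.

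Our main contribution is an answer to both questions for every dependence structure under which at least one margin produces a continuous limit.

Most earlier work treats particular forms of dependence. For stationary sequences under mixing conditions the limits remain in $\GEV$; see \citet{LLR}. The law of $M_n$ can then often be approximated by the $n$th power of a so-called phantom distribution function, a notion due to \citet{OB} and developed by \citet{Ja} and \citet{DJL}. \citet{Be62b} obtained mixtures of extreme value laws as limits for exchangeable sequences, and \citet{Bal} and \citet{Wu} studied sequences with Archimedean copulas.

The closest work is that of \citet{HHN}, referred to as HHN below, which needs neither stationarity nor exchangeability. It starts from the identity $\Prob(M_n\le x)=\delta_n\{F(x)\}$, where $F$ is continuous and $\delta_n$ is the diagonal of the copula of $(X_1,\dots,X_n)$. Its basic hypothesis is that
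\begin{equation}\label{eq:HHN}
r_n\to\infty\quad\text{and}\quad \delta_n(u^{1/r_n})\to D(u),\quad u\in[0,1],
\end{equation}
for some positive sequence $(r_n)$ and a continuous function $D$. Theorem~2.2 of HHN shows that \eqref{eq:HHN} and $F\in\MDA(H)$ imply \eqref{eq:central} with $G=D\circ H$. Their generalized Fisher--Tippett--Gnedenko theorem, Theorem~2.10, states that every limit is of the form $D\circ H$ with $H\in\GEV$. Besides \eqref{eq:HHN}, it requires that $D$ and all $\delta_n$ be strictly increasing and that $r_{\ceil{tn}}/r_n$ converge, as a function of $t$, to a bijection of $(0,\infty)$. HHN end by observing that the equicorrelated Gaussian sequence of \citet{Be62a} escapes their framework, and they leave a unified theory as an open problem.

We prove two main results. The first (Theorem~\ref{thm:domain}) determines all limits, domains of attraction and normalizing constants under a condition that is strictly weaker than \eqref{eq:HHN}. In particular, \eqref{eq:HHN} alone implies the conclusion of Theorem~2.10 of HHN and makes $F\in\MDA(H)$ necessary. The second (Theorem~\ref{thm:class}) assumes no asymptotic form of the diagonals. It shows that our condition is forced as soon as $\delta_n\to0$ on $[0,1)$ and two margins give continuous limits of different types. As a consequence, the requirement $\delta_n\to0$ on $[0,1)$ by itself yields a single function $D$ such that every continuous limit, whatever the margin, equals $D\circ H$ for some $H\in\GEV$.

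The proofs compare two margins through the monotone function that carries one to the other. This point of view belongs to \citet{Ba}, who studied general sequences of random variables that converge in type together with their images under a monotone function. Under conditions on the normalizing constants and the limit law, he found the two limits to be linked by affine, exponential, logarithmic or power functions. Our auxiliary Proposition~\ref{prop:change} is a result of this kind, and we claim no novelty for that list of functions. We prove the version needed here in full, using the monotonicity of maxima. The functional equations in its proof are restricted forms of the Goldie and Go{\l}\k{a}b--Schinzel equations of Beurling regular variation; see \citet{BO}. Here one of the variables ranges only over part of the support of a limit law, which may be a Lebesgue null set.

Section~\ref{sec:main} states the main results. Section~\ref{sec:regular} treats sequences with a full family of limits, among them Berman's, and Section~\ref{sec:rigid} treats sequences with only one limit type. Section~\ref{sec:conclusion} concludes. The proofs are in Appendices~\ref{app:aux} and~\ref{app:proofs}.

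\section{Limit laws of maxima for a fixed dependence structure}\label{sec:main}

Let $F^{-1}(u)=\inf\{x:F(x)\ge u\}$. Every identically distributed sequence can be written, possibly on a larger probability space, as $X_i=F^{-1}(U_i)$ with standard uniform $U_i$ \citep{Ru}. We fix the sequence $(U_i)$ and let $F$ range over all distribution functions on $\IR$, continuous or not. Put
\[
V_n=\max(U_1,\dots,U_n),\qquad \delta_n(u)=\Prob(V_n\le u),\quad u\in[0,1],
\]
so that $M_n$ has distribution function $\delta_n\circ F$. Each $\delta_n$ is a \emph{continuous distortion}, that is, a continuous nondecreasing map of $[0,1]$ onto itself. Moreover,
\begin{equation}\label{eq:basic}
\delta_n(u)\le u,\qquad 0\le\delta_n(u)-\delta_{n+1}(u)\le\Prob(U_{n+1}>u)=1-u .
\end{equation}

\begin{definition}\label{def:regular}
The diagonals $(\delta_n)$ are \emph{vanishing} if $\delta_n(u)\to0$ for all $u<1$, or equivalently if $\sup_iU_i=1$ almost surely. A \emph{gauge} is an increasing homeomorphism $\tau$ of $[0,1]$. The diagonals are \emph{regular} if there are a gauge $\tau$, a positive rate $r_n\to\infty$ and a continuous distortion $D$ such that
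\[
D_n^{r,\tau}(u):=\delta_n\{\tau^{-1}(u^{1/r_n})\}\to D(u),\qquad u\in[0,1].
\]
\end{definition}

Condition \eqref{eq:HHN} is the case $\tau=\id$. The function $D_n^{r,\tau}$ is the distribution function of $\tau(V_n)^{r_n}$, so its convergence to $D$ is uniform. Since
\begin{equation}\label{eq:rep}
\delta_n(u)=D_n^{r,\tau}\{\tau(u)^{r_n}\},
\end{equation}
regular diagonals are vanishing. Our first theorem reduces the study of such sequences entirely to the iid theory for $\tau\circ F$.

\begin{theorem}\label{thm:domain}
Let $(\delta_n)$ be regular with gauge $\tau$, rate $(r_n)$ and distortion $D$, and let $F$ be any distribution function.
\begin{enumerate}
\item Relation \eqref{eq:central} holds with a nondegenerate $G$ if and only if there is $H\in\GEV$ such that
\begin{equation}\label{eq:gauged}
\{\tau\circ F(c_nx+d_n)\}^{r_n}\to H(x),\qquad x\in\IR .
\end{equation}
In this case $G=D\circ H$, and no other member of $\GEV$ satisfies this identity.
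\item For $H=H_{\xi,\mu,\sigma}$ the following are equivalent:
\begin{enumerate}
\item \eqref{eq:central} holds with $G=D\circ H$ for some constants $c_n>0$ and $d_n$;
\item $\tau\circ F\in\MDA(H)$;
\item for some positive function $c$, the function $Q=F^{-1}\circ\tau^{-1}\circ\Lambda$ satisfies
\begin{equation}\label{eq:quantile}
\lim_{x\to\infty}\frac{Q(x+t)-Q(x)}{c(x)}=h_\xi(t),\qquad t\in\IR .
\end{equation}
\end{enumerate}
If $c_n^*,d_n^*$ are normalizing constants in (b), then (a) holds with $c_n=c^*_{\ceil{r_n}}$ and $d_n=d^*_{\ceil{r_n}}$.
\end{enumerate}
\end{theorem}

The equivalence of (b) and (c) is a form of de Haan's classical criterion \citep[Section~1.1]{dHF}. The function $\tau\circ F$ plays the part of a phantom distribution function, or of the auxiliary distribution in \citet{Be62b}. The substance of the theorem is the necessity of \eqref{eq:gauged} and of (b). For the identity gauge we obtain the following.

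\begin{corollary}\label{cor:HHN}
Let $F$ be any distribution function and let $r_n\to\infty$.
\begin{enumerate}
\item Suppose that \eqref{eq:HHN} holds with a continuous $D$. A nondegenerate $G$ satisfies \eqref{eq:central} for some constants if and only if there is $H\in\GEV$ with $F\in\MDA(H)$ and $G=D\circ H$.
\item Suppose that $F\in\MDA(H)$, $H\in\GEV$, with constants $c_n^*,d_n^*$, and let $D$ be a distribution function on $[0,1]$. If $\Prob(M_n\le c^*_{\ceil{r_n}}x+d^*_{\ceil{r_n}})\to D\circ H(x)$ at all continuity points of $D\circ H$, then $\delta_n(u^{1/r_n})\to D(u)$ at all continuity points $u\in(0,1)$ of $D$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part~(i) contains Theorem~2.10 of HHN, without the strict monotonicity of $\delta_n$ and $D$, the condition on $r_{\ceil{tn}}/r_n$ or the continuity of $F$. It also gives $F\in\MDA(H)$, which HHN assume in their Theorem~2.2 and Corollary~2.8 and derive in their Remark~2.11 for asymptotically linear rates. Part~(ii), which is elementary, removes the restriction $1/r_n=O(1/n)$ from the converse in their Theorem~2.2.
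\end{remark}

We now drop the assumption of regularity. The \emph{type} of a distribution function $G$ is the set of all functions $x\mapsto G(cx+d)$ with $c>0$ and $d\in\IR$.

\begin{definition}
The \emph{limit set} $\cL$ of $(\delta_n)$ consists of all nondegenerate $G$ that satisfy \eqref{eq:central} for some margin $F$ and some constants. The diagonals are \emph{rigid} if they are vanishing and $\cL$ is the type of one continuous distribution function.
\end{definition}

\begin{theorem}\label{thm:class}
Let $(U_i)$ be any sequence of standard uniform random variables whose limit set $\cL$ contains a continuous distribution function. Then exactly one of the following holds.
\begin{enumerate}
\item The diagonals are not vanishing. They converge to a continuous distortion $\delta_\infty$, and $\cL$ consists of all nondegenerate distribution functions of the form $\delta_\infty\circ F$. These include every nondegenerate distribution function whose support is bounded below.
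\item The diagonals are regular with some distortion $D$, and $\cL=\{D\circ H:H\in\GEV\}$.
\item The diagonals are rigid.
\end{enumerate}
\end{theorem}

Case~(i) occurs for $U_1=U_2=\cdots$, and case~(ii) for iid sequences. Section~\ref{sec:rigid} gives examples of case~(iii) and describes its domain of attraction. In both (ii) and (iii), one continuous limit forces all nondegenerate limits to be continuous. We also obtain a Fisher--Tippett--Gnedenko theorem whose only condition on the dependence is that $\sup_iU_i=1$ almost surely.

\begin{corollary}\label{cor:FTG}
Let $(\delta_n)$ be vanishing.
\begin{enumerate}
\item There is a continuous distortion $D$, depending only on $(\delta_n)$, with the following property. Whenever \eqref{eq:central} holds for some margin $F$ and a continuous $G$, then $G=D\circ H$ for some $H\in\GEV$.
\item The diagonals are regular if and only if $\cL$ contains two continuous distribution functions of different types.
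\end{enumerate}
\end{corollary}

\begin{remark}
A single continuous $G$ can always be written as $D\circ\Lambda$. The content of Corollary~\ref{cor:FTG}(i) is that one $D$ serves all margins. This fails in case~(i) of Theorem~\ref{thm:class}. There $\cL$ contains continuous laws with connected support and others with disconnected support, whereas the connectedness of the support of $D\circ H$ does not depend on $H$.
\end{remark}

The restriction to continuous limits cannot be omitted either.

\begin{example}\label{ex:atoms}
Let $(U_i')$ be iid standard uniform and toss an independent fair coin. Set $U_i=U_i'$ for all $i$ if it shows heads, and $U_i=U'_{\ceil{\sqrt i}}$ for all $i$ otherwise. The diagonals $\delta_n(u)=(u^n+u^{\ceil{\sqrt n}})/2$ are vanishing. The uniform margin with $c_n=n^{-1/2}$ and $d_n=1$ gives a limit with $G_1(x)=\e^x/2$ for $x<0$ and $G_1(0)=1$. The margin $\e^{-1/x}$, $x>0$, with $c_n=n$ and $d_n=0$ gives a limit with $G_2(x)=0$ for $x<0$ and $G_2(x)=(1+\e^{-1/x})/2$ for $x>0$. For any function $D$ with $D(0)=0$ and $D(1)=1$, the set of values that $D\circ H$ takes in $(0,1)$ is the same for all $H\in\GEV$. But $G_1$ takes the value $1/4$ and $G_2$ does not, so no $D$ serves both limits.
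\end{example}

\section{Sequences with regular diagonals}\label{sec:regular}

In the constructions of this section and the next, $Z_0,Z_1,\ldots$ are iid with standard normal distribution function $\Phi$. We put $Z_{(n)}=\max(Z_1,\dots,Z_n)$ and $t_n=\sqrt{2\log n}$, and use the classical fact that $Z_{(n)}-t_n\to0$ in probability \citep[Theorem~1.5.3]{LLR}.

\subsection{Sequences with the identity gauge}

The function $D$ in Theorem~\ref{thm:class}(ii) is subject to no restriction, even under \eqref{eq:HHN} and exchangeability.

\begin{proposition}\label{prop:allD}
For every real random variable $W$ there is an exchangeable sequence $(U_i)$ of standard uniform variables such that $\Lambda^{-1}(V_n)-t_n\to W$ in probability. In particular, every continuous distortion $D$ occurs in \eqref{eq:HHN} for an exchangeable sequence and the rate $r_n=\exp(t_n)$.
\end{proposition}

This rate satisfies $r_{\ceil{tn}}/r_n\to1$ for all $t>0$, and any other admissible rate is asymptotically proportional to it by convergence of types. Theorem~2.10 of HHN therefore applies to none of these sequences. Corollary~\ref{cor:HHN}(i) applies for every continuous $D$, for instance for the Cantor function. It does not extend to all discontinuous $D$.

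\begin{example}
In Proposition~\ref{prop:allD}, let $W$ be uniform on $\{0,1\}$, so that $\delta_n(u^{1/r_n})$ converges weakly to a step function. Let $Q(x)=x+\sin(2\pi x)/(4\pi)$ and $F=\Lambda\circ Q^{-1}$. Since $Q$ is Lipschitz and $Q(x+1)=Q(x)+1$, we have $M_n-Q(t_n)\indist W$. However,
\[
\frac{Q(x+1/2)-Q(x)}{Q(x+1)-Q(x)}=\frac12-\frac{\sin(2\pi x)}{2\pi}
\]
has no limit. Hence \eqref{eq:quantile} fails, and $F$ lies in no classical domain of attraction.
\end{example}

\subsection{Sequences with other gauges}

We first treat the sequence that motivates the open problem of HHN.

\begin{example}\label{ex:Berman}
Let $\varrho\in(0,1)$ and $U_i=\Phi(\sqrt\varrho\,Z_0+\sqrt{1-\varrho}\,Z_i)$. As in \citet{Be62a}, $\Phi^{-1}(V_n)-\sqrt{1-\varrho}\,t_n\to\sqrt\varrho\,Z_0$ in probability. Because $\Lambda(x)^r=\Lambda(x-\log r)$, the diagonals are regular with
\[
\tau=\Lambda\circ\Phi^{-1},\qquad r_n=\exp(\sqrt{1-\varrho}\,t_n),\qquad D(u)=\Phi\{\Lambda^{-1}(u)/\sqrt\varrho\}.
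\]
By Theorem~\ref{thm:domain}, the possible limits are exactly the laws of $\mu+\sigma h_\xi(\sqrt\varrho\,Z_0)$. Up to location and scale, they are normal for $\xi=0$, lognormal for $\xi>0$ and reflected lognormal for $\xi<0$. A margin $F$ leads to the limit with parameter $\xi$ if and only if $Q=F^{-1}\circ\Phi$ satisfies \eqref{eq:quantile}, a condition that does not involve $\varrho$.

For the unit exponential margin, $Q'(x)/x\to1$ and the limit is normal. For the standard lognormal margin, $Q(x)=\e^x$ and the limit is lognormal. Both margins belong to $\MDA(\Lambda)$, so \eqref{eq:HHN} cannot hold for this sequence.

No margin in a classical Fr\'echet or Weibull domain has a nondegenerate limit. Indeed, \eqref{eq:quantile} requires
\[
\frac{Q(x+2)-Q(x+1)}{Q(x+1)-Q(x)}\to\e^{\xi}\in(0,\infty),
\]
while $\{1-\Phi(x)\}/\{1-\Phi(x+1)\}\to\infty$. In a Fr\'echet domain, $y\mapsto F^{-1}(1-1/y)$ is regularly varying with positive index. Hence $Q(x+1)/Q(x)\to\infty$, and the displayed ratio tends to $\infty$. In a Weibull domain, the same argument applied to $F^{-1}(1)-Q$ shows that the ratio tends to $0$.
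\end{example}

\begin{example}
A sequence with Archimax copulas has diagonals $\delta_n(u)=\psi\{\eta_n\psi^{-1}(u)\}$, where $\psi$ is an Archimedean generator and $\eta_n$ is an extremal coefficient; see Section~4.1 of HHN. Suppose only that $\eta_n\to\infty$. Take $r_n=\eta_n$ and any gauge that equals $\exp(-\psi^{-1})$ on $[1/2,1]$. This is the transformation used by \citet{Wu} for Archimedean copulas. For each $u\in(0,1]$ and all large $n$ we then have $D_n^{r,\tau}(u)=\psi(-\log u)$. Hence the limits are exactly the functions $\psi(-\log H)$, $H\in\GEV$, and $F$ leads to $\psi(-\log H)$ if and only if $\tau\circ F\in\MDA(H)$. Proposition~4.12 of HHN obtains this form of the limits when $\psi$ is strict and both $1-\psi(1/\cdot)$ and $\eta_n$ satisfy regular variation conditions. None of these assumptions is needed.
\end{example}

\section{Sequences with rigid diagonals}\label{sec:rigid}

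The normalizing constants of a single margin decide between regularity and rigidity. By an \emph{affine map} we mean a map $z\mapsto az+b$ with $a>0$. Products and inverses of such maps refer to composition, and convergence refers to the coefficients. Suppose that a margin $F_0$ and affine maps $A_n(z)=a_nz+b_n$ satisfy
\begin{equation}\label{eq:ref}
\delta_n\circ F_0\circ A_n\to G_0\quad\text{for a continuous distribution function }G_0 .
\end{equation}
Let $I$ be the open interval $\{z:0<G_0(z)<1\}$. Let $\Gamma$ be the set of affine maps that are limits of $A_{n_k}^{-1}A_{m_k}$ for some sequences $m_k,n_k\to\infty$.

\begin{proposition}\label{prop:test}
Let $(\delta_n)$ be vanishing and assume \eqref{eq:ref}.
\begin{enumerate}
\item The diagonals are regular if the elements of $\Gamma$ commute, and rigid otherwise.
\item A margin $F$ satisfies \eqref{eq:central} with $G=G_0$ if and only if
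\begin{equation}\label{eq:rigiddomain}
\frac{F^{-1}\{F_0(a_nt+b_n)\}-d_n}{c_n}\to t,\qquad t\in I .
\end{equation}
\end{enumerate}
\end{proposition}

For rigid diagonals, part~(ii) describes all margins that have a nondegenerate limit. The next result identifies the limit types of rigid diagonals.

\begin{proposition}\label{prop:rigid}
The type of a continuous distribution function $G_0$ is the limit set of some rigid sequence of diagonals if and only if the support of $G_0$ is bounded on at least one side. In this case $(U_i)$ can be chosen exchangeable.
\end{proposition}

For instance, there is an exchangeable sequence whose only limit type, over all margins, is the unit Fr\'echet type.

\begin{remark}
Suppose that vanishing diagonals have a continuous limit $G_0$ whose support is unbounded on both sides, and let $W\sim G_0$. By Proposition~\ref{prop:rigid} the diagonals are regular. In the representation $G_0=D\circ H$, the shape of $H$ must be $0$, so $D\circ\Lambda$ is of the type of $G_0$. Hence $\cL$ consists precisely of the laws of $\mu+\sigma h_\xi(W)$. In particular, all vanishing diagonals with a normal limit have the limit set found in Example~\ref{ex:Berman}. This covers the strongly dependent stationary Gaussian sequences for which \citet{MY} obtained normal limits.
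\end{remark}

\section{Conclusion}\label{sec:conclusion}

For vanishing copula diagonals, the form $D\circ H$ of continuous limit laws follows from the fact that the variables are identically distributed, and no asymptotic form of the diagonals has to be assumed. As soon as two continuous limit types occur, the convergence condition of HHN holds after a change of gauge, and the classical domains of attraction carry over through that gauge. We have not classified the dependence structures for which every nondegenerate limit has an atom. Example~\ref{ex:atoms} shows that one distortion function does not suffice for them in general.

\appendix

\section{Auxiliary results}\label{app:aux}

We write $\|\cdot\|$ for the supremum norm and use the following standard facts; see \citet[Chapter~0]{Re}.
\begin{itemize}
\item Weak convergence to a continuous distribution function is uniform.
\item Weak convergence implies convergence of quantiles at the continuity points of the limiting quantile function.
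\item If nondecreasing functions $f_k$ converge pointwise to $f$ on an open interval, and $s_k\to s$ for a continuity point $s$ of $f$, then $f_k(s_k)\to f(s)$.
\item (Convergence of types.) Let $K_n\to K$ and $K_n\circ A_n\to K'$ weakly, for affine maps $A_n$ and nondegenerate distribution functions $K,K'$. Then $A_n$ converges to the unique affine map $A$ with $K'=K\circ A$.
\end{itemize}

The first lemma yields differentiability from a difference equation that is known only along one sequence of increments.

\begin{lemma}\label{lem:diff}
Let $I$ be an open interval, $\alpha\colon I\to(0,\infty)$ Lipschitz, $w\colon I\to(0,\infty)$ continuous, and $f\colon I\to\IR$ monotone or continuous. Let $z_j\ne0$ and $\kappa_j$ be real numbers with $z_j\to0$. Suppose that, for each $j$,
\[
f(t+\alpha(t)z_j)-f(t)=\kappa_jw(t)
\]
for almost all $t\in I$ with $t+\alpha(t)z_j\in I$. Then $f$ is continuously differentiable and $\alpha f'=\kappa w$ for a constant $\kappa$.
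\end{lemma}

\begin{proof}
Fix continuity points $s<s'$ of $f$ and put $\phi_j(t)=t+\alpha(t)z_j$. For large $j$, the map $\phi_j$ is increasing and bi-Lipschitz and sends $[s,s']$ into a fixed compact subinterval of $I$. A change of variables gives
\begin{align*}
\frac1{z_j}\biggl(\int_{s'}^{\phi_j(s')}\frac f\alpha-\int_s^{\phi_j(s)}\frac f\alpha\biggr)
&=\frac1{z_j}\int_s^{s'}\biggl\{\frac{f(\phi_j(t))\,\phi_j'(t)}{\alpha(\phi_j(t))}-\frac{f(t)}{\alpha(t)}\biggr\}\dd t\\
&=\frac{\kappa_j}{z_j}\int_s^{s'}\frac w\alpha
+\int_s^{s'}\frac{f(\phi_j(t))}{\alpha(\phi_j(t))}\biggl\{\alpha'(t)-\frac{\alpha(\phi_j(t))-\alpha(t)}{\alpha(t)z_j}\biggr\}\dd t .
\end{align*}
The left side tends to $f(s')-f(s)$. The last integrand is uniformly bounded and tends to $0$ wherever $\alpha$ is differentiable, so its integral tends to $0$. Hence $\kappa_j/z_j$ has a finite limit $\kappa$, and $f(s')-f(s)=\kappa\int_s^{s'}w/\alpha$. Thus $f$ agrees at all of its continuity points with a primitive of $\kappa w/\alpha$. Being monotone or continuous, it agrees with this primitive everywhere.
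\end{proof}

In the rest of this appendix we assume \eqref{eq:ref} and keep the notation $I=\{0<G_0<1\}$. Replacing $A_n$ by $A_n(\cdot+z_0)$ replaces $G_0$ by $G_0(\cdot+z_0)$; we call this \emph{shifting the origin}. With $B_n(y)=c_ny+d_n$, relation \eqref{eq:central} reads
\begin{equation}\label{eq:second}
\delta_n\circ F\circ B_n\to G\quad\text{weakly, with $G$ nondegenerate.}
\end{equation}

\begin{lemma}\label{lem:steps}
\mbox{}
\begin{enumerate}
\item We have $\sup_{0<u<1}|\delta_n(u)-G_0\circ A_n^{-1}\circ F_0^{-1}(u)|\to0$.
\item Assume \eqref{eq:second} and let $m_k,n_k\to\infty$. If $A_{n_k}^{-1}A_{m_k}\to\id$, then $B_{n_k}^{-1}B_{m_k}\to\id$.
\item If the diagonals are vanishing, then $A_n^{-1}A_{n+1}\to\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\varepsilon_n:=\|\delta_n\circ F_0-G_0\circ A_n^{-1}\|\to0$. By continuity of $\delta_n$ and $G_0$, also $|\delta_n\{F_0(x-)\}-G_0\circ A_n^{-1}(x)|\le\varepsilon_n$ for all $x$. Now use $F_0(x-)\le u\le F_0(x)$ for $x=F_0^{-1}(u)$.

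(ii) By (i),
\[
\|\delta_{m_k}-\delta_{n_k}\|\le\|G_0-G_0\circ A_{n_k}^{-1}A_{m_k}\|+o(1)\to0 .
\]
Hence $\delta_{m_k}\circ F\circ B_{n_k}$ and $\delta_{m_k}\circ F\circ B_{m_k}$ both converge weakly to $G$. Convergence of types gives the claim.

(iii) By \eqref{eq:basic}, $\|\delta_n-\delta_{n+1}\|\le\max\{\delta_n(1-\varepsilon),\varepsilon\}$ for every $\varepsilon\in(0,1)$, so this norm tends to $0$. Thus $\delta_{n+1}\circ F_0\circ A_n\to G_0$, and convergence of types applies again.
\end{proof}

We next replace the index $n$ by a continuous parameter. Put $\omega=\sup\{x:F_0(x)<1\}\le\infty$. Convergence to $\omega$ \emph{from below} means convergence to $\omega$ through values that are eventually smaller than $\omega$.

\begin{lemma}\label{lem:param}
Let the diagonals be vanishing and let $0\in I$. Then $F_0(\omega-)=1$, and $A_n(t)\to\omega$ from below, locally uniformly in $t\in I$. Moreover, there are a Lipschitz function $a\colon(-\infty,\omega)\to(0,\infty)$ and a function $N\colon(-\infty,\omega)\to\IN$ such that
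\[
P_x(z)=x+a(x)z\qquad\text{and}\qquad \alpha_x(t)=a(P_x(t))/a(x)
\]
have the following properties.
\begin{enumerate}
\item As $x\uparrow\omega$, $N(x)\to\infty$ and $A_{N(x)}^{-1}P_x\to\id$. As $n\to\infty$, $A_n^{-1}P_{b_n}\to\id$.
\item Every sequence $x_k\to\omega$ from below has a subsequence along which $\alpha_{x_k}$ converges locally uniformly on $I$ to a Lipschitz function $\alpha\colon I\to(0,\infty)$ with $\alpha(0)=1$.
\end{enumerate}
If $a_n=1$ for all $n$, one can take $a\equiv1$.
\end{lemma}

\begin{proof}
For $t\in I$ we have $\delta_n\{F_0(A_n(t))\}\to G_0(t)\in(0,1)$. Hence $F_0(A_n(t))<1$ eventually, and $F_0(A_n(t))\to1$ because the diagonals are vanishing. This gives $F_0(\omega-)=1$ and $A_n(t)\to\omega$ from below. Local uniformity follows from monotonicity in $t$.

Choose continuity points $p_\pm\in(0,1)$ of $G_0^{-1}$ with $p_-<G_0(0)<p_+$. Put $z_\pm=G_0^{-1}(p_\pm)$, so that $z_-<0<z_+$. The $p_\pm$-quantiles $q_n^\pm$ of $\delta_n\circ F_0$ are nondecreasing in $n$ and satisfy $A_n^{-1}(q_n^\pm)\to z_\pm$. For all $n$ from some $n_0$ on, there is thus an affine map $\tilde A_n(z)=\tilde a_nz+\tilde b_n$ with $\tilde A_n(z_\pm)=q_n^\pm$, and $A_n^{-1}\tilde A_n\to\id$. For $m\ge n\ge n_0$, the two inequalities $(\tilde a_m-\tilde a_n)z_\pm+\tilde b_m-\tilde b_n\ge0$ give
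\[
|\tilde a_m-\tilde a_n|\le L(\tilde b_m-\tilde b_n),\qquad L=1/\min(-z_-,z_+).
\]
In particular, $(\tilde b_n)$ is nondecreasing. It tends to $\omega$ from below because $A_n^{-1}(\tilde b_n)\to0$. Set $a(\tilde b_n)=\tilde a_n$, interpolate linearly, and let $a$ be constant to the left of $\tilde b_{n_0}$. By the last display, $a$ is well defined and $L$-Lipschitz. Let $N(x)=\min\{n\ge n_0:\tilde b_n\ge x\}$.

(i) Clearly $N(x)\to\infty$. For $x$ near $\omega$ we have $\tilde b_{N(x)-1}<x\le\tilde b_{N(x)}$, so Lemma~\ref{lem:steps}(iii) gives $(x-\tilde b_{N(x)})/\tilde a_{N(x)}\to0$. The Lipschitz property then gives $a(x)/\tilde a_{N(x)}\to1$. Hence $\tilde A_{N(x)}^{-1}P_x\to\id$, and so $A_{N(x)}^{-1}P_x\to\id$. In the same way, $(b_n-\tilde b_n)/\tilde a_n\to0$ gives $A_n^{-1}P_{b_n}\to\id$.

(ii) By (i), $P_x(t)\to\omega$ from below, locally uniformly on $I$. So $\alpha_x$ is defined on any given compact subinterval of $I$ once $x$ is near $\omega$. It is $L$-Lipschitz with $\alpha_x(0)=1$, and the Arzel\`a--Ascoli theorem gives a subsequential limit $\alpha\ge0$. Note that
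\begin{equation}\label{eq:Px}
\delta_{N(x)}\circ F_0\circ P_x\to G_0\quad\text{uniformly as }x\uparrow\omega,
\end{equation}
and that
\begin{equation}\label{eq:cocycle}
P_x^{-1}P_y(z)=t+\alpha_x(t)z\qquad\text{for }y=P_x(t).
\end{equation}
Suppose that $\alpha(t)=0$ for some $t\in I$, and put $y_k=P_{x_k}(t)$. By \eqref{eq:Px} and \eqref{eq:cocycle},
\[
\delta_{N(y_k)}\{F_0(P_{x_k}(z))\}=G_0\{(z-t)/\alpha_{x_k}(t)\}+o(1),
\]
which tends to $0$ for $z<t$ and to $1$ for $z>t$. On the other hand, $\delta_{N(x_k)}\{F_0(P_{x_k}(z))\}\to G_0(z)\in(0,1)$ for $z\in I$. For large $k$, the function $\delta_{N(y_k)}-\delta_{N(x_k)}$ therefore takes both signs, which contradicts \eqref{eq:basic}. Hence $\alpha>0$ on $I$.

Finally, if $a_n=1$ for all $n$, then $a(x)\to1$ by (i). Both (i) and (ii) then remain true with $a$ replaced by $1$.
\end{proof}

If \eqref{eq:second} holds as well, Lemma~\ref{lem:param}(i) gives $A_n^{-1}A_{N(b_n)}\to\id$, and hence, by Lemma~\ref{lem:steps}(ii),
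\begin{equation}\label{eq:BN}
B_n^{-1}B_{N(b_n)}\to\id .
\end{equation}

Under \eqref{eq:second}, let $E$ be the set of all $z\in I$ in the support of $G_0$ such that $G^{-1}$ is continuous at $G_0(z)$. If $Z\sim G_0$, then $G_0(Z)$ is uniform, so $Z\in E$ almost surely. As $G_0$ is continuous, it follows that $E$ has no isolated points, and that $\inf E=\inf I$ and $\sup E=\sup I$. By shifting the origin we can always arrange that $0\in E$.

\begin{proposition}\label{prop:change}
Let the diagonals be vanishing, assume \eqref{eq:second} and $0\in E$, and put $Q=F^{-1}\circ F_0$. Then there are $\xi,\zeta,\mu\in\IR$ and $\sigma>0$ such that $I\subseteq h_\zeta(\IR)$ and the function $g=\mu+\sigma\,h_\xi\circ h_\zeta^{-1}$ has the following properties.
\begin{enumerate}
\item If $Z\sim G_0$, then $g(Z)\sim G$.
\item Pointwise on $I$, $g_x:=B_{N(x)}^{-1}\circ Q\circ P_x\to g$ as $x\uparrow\omega$, and $B_n^{-1}\circ Q\circ A_n\to g$ as $n\to\infty$.
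\item If $g$ is not affine, then $\alpha_x(t)\to1+\zeta t$ locally uniformly on $I$ as $x\uparrow\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: convergence on $E$.} Let $z\in E$, and let $y'<G^{-1}\{G_0(z)\}<y''$, where $y'$ and $y''$ are continuity points of $G$. Since $G^{-1}$ is continuous at $G_0(z)$, we have $G(y')<G_0(z)<G(y'')$. By \eqref{eq:second}, \eqref{eq:Px} and the monotonicity of $\delta_{N(x)}$,
\[
F(B_{N(x)}(y'))<F_0(P_x(z))<F(B_{N(x)}(y''))
\]
for $x$ near $\omega$. This implies $y'<g_x(z)\le y''$. Hence
\begin{equation}\label{eq:onE}
g_x(z)\to G^{-1}\{G_0(z)\}\quad\text{as }x\uparrow\omega,\qquad z\in E .
\end{equation}

\emph{Step 2: subsequential limits.} Put $\gamma_x(t)=c_{N(P_x(t))}/c_{N(x)}$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:identity}
g_x(t+\alpha_x(t)z)-g_x(t)=\gamma_x(t)\{g_y(z)-g_y(0)\},\qquad y=P_x(t).
\end{equation}
Let $x_k\to\omega$ from below, and pass to a subsequence along which $\alpha_{x_k}\to\alpha$ as in Lemma~\ref{lem:param}(ii). The functions $g_{x_k}$ are nondecreasing. By \eqref{eq:onE}, they are eventually uniformly bounded on each compact subset of $I$. By Helly's theorem we may assume that they converge at every point of $I$ to a finite nondecreasing function $g$. This function equals $G^{-1}\circ G_0$ on $E$. It therefore satisfies (i), and in particular it is not constant.

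Let $s_k$ and $s_k'$ lie in a compact subinterval of $I$, with $s_k'-s_k\to0$. Put $y_k=P_{x_k}(s_k)$ and $y_k'=P_{x_k}(s_k')$. Since $\alpha$ is positive and continuous,
\[
P_{y_k}^{-1}P_{y_k'}(z)=\frac{s_k'-s_k+\alpha_{x_k}(s_k')z}{\alpha_{x_k}(s_k)}\to z .
\]
By Lemma~\ref{lem:param}(i), $A_{N(y_k)}^{-1}A_{N(y_k')}\to\id$. Lemma~\ref{lem:steps}(ii) then gives $\gamma_{x_k}(s_k')/\gamma_{x_k}(s_k)\to1$. Thus the functions $\log\gamma_{x_k}$, which vanish at $0$, are asymptotically equicontinuous on compact subintervals of $I$. By the Arzel\`a--Ascoli argument, we may assume that $\gamma_{x_k}$ converges to a continuous function $\gamma\colon I\to(0,\infty)$ with $\gamma(0)=1$.

Now pass to the limit in \eqref{eq:identity}, using \eqref{eq:onE} on the right side. We obtain
\begin{equation}\label{eq:FE1}
g(t+\alpha(t)z)-g(t)=\gamma(t)\{g(z)-g(0)\}
\end{equation}
for all $(t,z)$ in
\[
S=\{(t,z)\in I\times E:t+\alpha(t)z\in I\}
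\]
such that $g$ is continuous at $t+\alpha(t)z$.

\emph{Step 3: solution of the functional equation.} Choose $z_j\in E\setminus\{0\}$ with $z_j\to0$, so small that each map $t\mapsto t+\alpha(t)z_j$ is injective. For $z=z_j$, the continuity requirement in \eqref{eq:FE1} excludes only countably many $t$. Lemma~\ref{lem:diff} shows that $g$ is continuously differentiable with
\[
\alpha g'=\sigma\gamma
\]
for a constant $\sigma=g'(0)$. This constant is positive because $g$ is nondecreasing and not constant. In particular, \eqref{eq:FE1} holds on all of $S$.

For fixed $t$, the set $\{z:(t,z)\in S\}$ is relatively open in $E$ and so has no isolated points. Two differentiable functions that agree on such a set have equal derivatives on it. We may therefore differentiate \eqref{eq:FE1} with respect to $z$, which gives $\alpha(t)g'(t+\alpha(t)z)=\gamma(t)g'(z)$ on $S$. In terms of the continuous function $f=\log(g'/\sigma)=\log(\gamma/\alpha)$, this reads
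\begin{equation}\label{eq:FE2}
f(t+\alpha(t)z)-f(t)=f(z),\qquad(t,z)\in S .
\end{equation}
Lemma~\ref{lem:diff} with $w=1$ shows that $f$ is continuously differentiable and that $\alpha f'=\theta$ for a constant $\theta=f'(0)$.

If $\theta=0$, then $g$ is affine and has the stated form with $\xi=\zeta=0$. Let $\theta\ne0$. Differentiating \eqref{eq:FE2} with respect to $z$ gives $\alpha(t)f'(t+\alpha(t)z)=f'(z)$ on $S$. Since $f'=\theta/\alpha$, this means that $\alpha(t+\alpha(t)z)=\alpha(t)\alpha(z)$, or
\[
\alpha(t+\alpha(t)z)-\alpha(t)=\{\alpha(z)-1\}\alpha(t),\qquad(t,z)\in S .
\]
A third application of Lemma~\ref{lem:diff}, to the function $\alpha$ with $w=\alpha$, shows that $\alpha'$ is a constant $\zeta$. Thus $\alpha(t)=1+\zeta t$, and $\alpha>0$ gives $I\subseteq\{t:1+\zeta t>0\}=h_\zeta(\IR)$. Because $(h_\zeta^{-1})'=1/\alpha=\exp(-\zeta h_\zeta^{-1})$ and $f(0)=0$, we find $f=\theta h_\zeta^{-1}$ and
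\[
g'=\sigma\exp(\theta h_\zeta^{-1})=\sigma\,(h_{\theta+\zeta}\circ h_\zeta^{-1})' .
\]
Hence $g$ has the stated form with $\xi=\theta+\zeta$ and $\mu=g(0)$.

\emph{Step 4: independence of the subsequence.} Every limit $g$ obtained in Step~2 is real analytic on $I$ and equals $G^{-1}\circ G_0$ on $E$, which accumulates at $0\in I$. So $g$ does not depend on the subsequence, and $g_x\to g$ on $I$. The second statement in (ii) follows from
\[
B_n^{-1}\circ Q\circ A_n=(B_n^{-1}B_{N(b_n)})\circ g_{b_n}\circ(P_{b_n}^{-1}A_n),
\]
together with \eqref{eq:BN}, Lemma~\ref{lem:param}(i) and the continuity of $g$. If $g$ is not affine, then $\theta\ne0$ along every subsequence, and $\alpha=f'(0)/f'$ is determined by $g$. This proves (iii).
\end{proof}

The last lemma constructs the gauge.

\begin{lemma}\label{lem:gauge}
Let the diagonals be vanishing and let $0\in I$. If, for some $\zeta\in\IR$, $\alpha_x(t)\to1+\zeta t$ locally uniformly on $I$ as $x\uparrow\omega$, then the diagonals are regular.
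\end{lemma}

\begin{proof}
By Lemma~\ref{lem:param}(ii), $1+\zeta t>0$ on $I$. Let $T$ be a primitive of $1/a$ on $(-\infty,\omega)$. Then
\[
T(P_x(t))-T(x)=\int_0^t\frac{\mathrm{d}s}{\alpha_x(s)}\to h_\zeta^{-1}(t)\qquad\text{as }x\uparrow\omega,
\]
locally uniformly on $I$. The limit is not identically zero, so $T(x)\to\infty$ as $x\uparrow\omega$. For large $n$ put $\beta_n=T(b_n)$. Then $\beta_n\to\infty$, and Lemma~\ref{lem:param}(i) gives
\begin{equation}\label{eq:straight}
T(A_n(t))-\beta_n\to h_\zeta^{-1}(t)\quad\text{locally uniformly on }I .
\end{equation}
By Lemma~\ref{lem:steps}(iii), $A_n^{-1}(b_{n+1})\to0$, so \eqref{eq:straight} implies $\beta_{n+1}-\beta_n\to0$.

Since $F_0(\omega-)=1$, the function $\varphi=T\circ F_0^{-1}$ is finite on $(0,1)$. It is nondecreasing and left-continuous, and $\varphi(u)\to\infty$ as $u\uparrow1$. By \eqref{eq:ref}, $A_n^{-1}\{F_0^{-1}(V_n)\}\indist Z\sim G_0$, and $Z\in I$ almost surely. Hence \eqref{eq:straight} yields
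\begin{equation}\label{eq:translation}
\varphi(V_n)-\beta_n\indist W:=h_\zeta^{-1}(Z),
\end{equation}
and $W$ has a continuous distribution function. It remains to replace $\varphi$ by a homeomorphism.

We claim that $\varphi(u+)-\varphi(u)\to0$ as $u\uparrow1$. Otherwise there are $\varepsilon>0$ and $u_k\uparrow1$ such that $\varphi$ takes no value in $(\varphi(u_k),\varphi(u_k)+2\varepsilon)$. Let $w_0$ be a point in the support of $W$. Because $\beta_n\to\infty$ and $\beta_{n+1}-\beta_n\to0$, there are $n_k\to\infty$ with $\varphi(u_k)-\beta_{n_k}\to w_0-\varepsilon$. For large $k$, the variable $\varphi(V_{n_k})-\beta_{n_k}$ then avoids $(w_0-\varepsilon/2,w_0+\varepsilon/2)$. This contradicts \eqref{eq:translation} and proves the claim.

If all jumps of a monotone function on a compact interval are smaller than $\varepsilon$, then so are its increments over any sufficiently fine partition. Applying this to the intervals $[1-1/k,1-1/(k+1)]$, $k\ge2$, we find $1/2=v_0<v_1<\cdots$ with $v_j\to1$ and $\varphi(v_{j+1})-\varphi(v_j)\to0$. Let $\bar\varphi$ interpolate $\varphi$ linearly between these points and be constant on $(0,1/2]$. Put $\tilde\varphi(u)=\bar\varphi(u)+\log u$. Then $\tilde\varphi$ is an increasing homeomorphism of $(0,1)$ onto $\IR$, and $\tilde\varphi(u)-\varphi(u)\to0$ as $u\uparrow1$.

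Since $V_n\to1$ in probability, \eqref{eq:translation} also holds with $\tilde\varphi$ in place of $\varphi$. With the gauge $\tau=\Lambda\circ\tilde\varphi$ and $r_n=\exp(\beta_n)$ we obtain
\[
\tau(V_n)^{r_n}=\Lambda\{\tilde\varphi(V_n)-\beta_n\}\indist\Lambda(W).
\]
The distribution function of $\Lambda(W)$ is a continuous distortion, so the diagonals are regular.
\end{proof}

\section{Proofs of the results in Sections~\ref{sec:main}--\ref{sec:rigid}}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Put $F_0=\tau^{-1}\circ\Lambda$, so that $Q=F^{-1}\circ F_0$ is finite on $\IR$. We have $Q(x)\le y$ if and only if $\Lambda(x)\le\tau\circ F(y)$. For $Y\sim\Lambda$ and $s>0$ it follows that
\begin{equation}\label{eq:power}
Q(Y+\log s)\quad\text{has distribution function}\quad(\tau\circ F)^s .
\end{equation}

(i) If \eqref{eq:gauged} holds, then \eqref{eq:rep} and the uniform convergence $D_n^{r,\tau}\to D$ give \eqref{eq:central} with the continuous limit $G=D\circ H$.

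Conversely, assume \eqref{eq:central}. The diagonals are vanishing, and for any $z_0\in\IR$ relation \eqref{eq:ref} holds with
\[
a_n=1,\qquad b_n=z_0+\log r_n,\qquad G_0=D\circ\Lambda(\cdot+z_0).
\]
Choose $z_0$ so that $0\in E$. Here $\omega=\infty$, and we take $a\equiv1$ in Lemma~\ref{lem:param}, so that $\alpha_x\equiv1$. By Proposition~\ref{prop:change}(iii), either $g$ is affine or $\zeta=0$. In both cases $g_x\to g=\mu+\sigma h_\xi$ on $I$ for some $\xi,\mu\in\IR$ and $\sigma>0$. We use this formula to define $g$ on all of $\IR$.

Identity \eqref{eq:identity} now holds for all real $t$ and $z$, and reads
\[
g_x(t+z)-g_x(t)=\gamma_x(t)\{g_{x+t}(z)-g_{x+t}(0)\}.
\]
Also, $g(t+z)-g(t)=\e^{\xi t}\{g(z)-g(0)\}$. Suppose that $g_x\to g$ on an open interval $J\ni0$, and let $t\in J$. Choosing $z\in J\setminus\{0\}$ with $t+z\in J$ shows that $\gamma_x(t)\to\e^{\xi t}$. The two identities then give $g_x(t+z)\to g(t+z)$ for every $z\in J$. So the convergence extends from $J$ to $J+J$. Starting from $J=I$ and iterating, we conclude that
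\begin{equation}\label{eq:global}
B_{N(x)}^{-1}\{Q(x+t)\}\to\mu+\sigma h_\xi(t)\quad\text{as }x\to\infty,\qquad t\in\IR .
\end{equation}
Let $H$ be the distribution function of $g(Y-z_0)=g(-z_0)+\sigma\e^{-\xi z_0}h_\xi(Y)$. It belongs to $\GEV$ and has shape $\xi$. Taking $x=b_n$ and $t=Y-z_0$ in \eqref{eq:global} and using \eqref{eq:BN}, we get
\[
B_n^{-1}\{Q(Y+\log r_n)\}\to g(Y-z_0)\quad\text{almost surely.}
\]
By \eqref{eq:power}, this implies \eqref{eq:gauged}, and hence $G=D\circ H$.

For uniqueness, note that the quantile function of $D\circ H_{\xi,\mu,\sigma}$ is $\mu+\sigma h_\xi\circ(D\circ\Lambda)^{-1}$. The function $(D\circ\Lambda)^{-1}$ is strictly increasing and so has uncountable range. The analytic function $\mu+\sigma h_\xi$ is determined by its values on this range, and it determines $(\xi,\mu,\sigma)$.

(ii) Assume (a). By the uniqueness just shown, the parameter $\xi$ in \eqref{eq:global} is the shape of $H$. Subtracting the case $t=0$ from \eqref{eq:global} gives (c), with $c(x)$ a constant multiple of $c_{N(x)}$. If (c) holds, then
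\[
\{Q(Y+\log n)-Q(\log n)\}/c(\log n)\to h_\xi(Y)\quad\text{almost surely,}
\]
and (b) follows from \eqref{eq:power}. Finally, assume (b). Since $r_n/\ceil{r_n}\to1$, relation \eqref{eq:gauged} holds with $c_n=c^*_{\ceil{r_n}}$ and $d_n=d^*_{\ceil{r_n}}$. Part~(i) then gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HHN}]
Part~(i) is Theorem~\ref{thm:domain} with $\tau=\id$. For (ii), write $D_n(u)=\delta_n(u^{1/r_n})$ and $H_n(x)=F^{r_n}(c^*_{\ceil{r_n}}x+d^*_{\ceil{r_n}})$. Then $H_n\to H$, and the probability in the statement equals $D_n\{H_n(x)\}$. Let $0<u'<u<u''<1$, where $u'$ and $u''$ are continuity points of $D$. Choose $x',x''$ with $H(x')=u'$ and $H(x'')=u''$. Eventually $H_n(x')<u<H_n(x'')$, so
\[
D(u')\le\liminf_{n\to\infty} D_n(u)\le\limsup_{n\to\infty} D_n(u)\le D(u'').
\]
Letting $u'\uparrow u$ and $u''\downarrow u$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
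By assumption, \eqref{eq:ref} holds for some $F_0$ and $(A_n)$. Regular diagonals are vanishing, and by Theorem~\ref{thm:domain} their limit set is $\{D\circ H:H\in\GEV\}$; the limit $D\circ H$ is attained by the margin $\tau^{-1}\circ H$. By the uniqueness in Theorem~\ref{thm:domain}(i), different shapes of $H$ give different types. The three cases are therefore mutually exclusive.

Suppose that the diagonals are vanishing but not rigid. Since $\cL$ contains the whole type of $G_0$, there is $G\in\cL$ of another type, and \eqref{eq:second} holds for some $F$ and $(B_n)$. Shift the origin so that $0\in E$. By Proposition~\ref{prop:change}(i), the function $g$ is not affine. Proposition~\ref{prop:change}(iii) and Lemma~\ref{lem:gauge} show that the diagonals are regular.

Suppose now that the diagonals are not vanishing. They decrease to a function $\delta_\infty$ with $\delta_\infty(u)\le u$, and $\delta_\infty(u_0)>0$ for some $u_0\in(0,1)$. Put $y_n(u)=A_n^{-1}\{F_0^{-1}(u)\}$. By Lemma~\ref{lem:steps}(i), $G_0\{y_n(u)\}\to\delta_\infty(u)$ on $(0,1)$. For $u\in[u_0,1)$ this limit lies in $(0,1)$, so the sequence $y_n(u)$ is bounded. The function $F_0^{-1}$ is not constant on $[u_0,1)$, for otherwise Lemma~\ref{lem:steps}(i) would give
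\[
1-u_0\le1-\delta_n(u_0)=\sup_{u_0\le u<1}\{\delta_n(u)-\delta_n(u_0)\}\to0 .
\]
Since $y_n(u)-y_n(u_0)=\{F_0^{-1}(u)-F_0^{-1}(u_0)\}/a_n$, it follows that $1/a_n$ is bounded. Along a subsequence, $1/a_n\to\lambda\ge0$ and $y_n(u_0)\to y\in\IR$, and thus
\[
\delta_\infty(u)=G_0\bigl[y+\lambda\{F_0^{-1}(u)-F_0^{-1}(u_0)\}\bigr],\qquad u\in(0,1).
\]
If $\lambda=0$, then $\delta_\infty$ is a positive constant on $(0,1)$, which contradicts $\delta_\infty(u)\le u$. So $A_n^{-1}$ converges to an affine map along the subsequence, and $G_0\circ A_n^{-1}$ converges uniformly along it. By Lemma~\ref{lem:steps}(i), so does $\delta_n$. Hence $\delta_\infty$ is a continuous distortion.

For every margin $F$, the law of $M_n$ now converges to $\delta_\infty\circ F$. If this limit is nondegenerate, it belongs to $\cL$. By convergence of types, any other nondegenerate limit for $F$ then has the form $\delta_\infty\circ(F\circ A)$ with $A$ affine. If instead $\delta_\infty\circ F$ is degenerate at $x_0$, then
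\[
\Prob(M_n=x_0)=\delta_n\{F(x_0)\}-\delta_n\{F(x_0-)\}\to1,
\]
and no normalization gives a nondegenerate limit. This identifies $\cL$.

Finally, let $G$ be a distribution function that vanishes on $(-\infty,x_0)$. The function $\rho(p)=\max\{u\in[0,1]:\delta_\infty(u)\le p\}$ is nondecreasing and right-continuous on $[0,1]$, with $\delta_\infty\{\rho(p)\}=p$ and $\rho(p)\ge p$. Set $F=\rho\circ G$ on $[x_0,\infty)$ and $F=0$ elsewhere. Then $F$ is a distribution function and $\delta_\infty\circ F=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FTG}]
If $\cL$ has no continuous member, any $D$ will do in (i). Otherwise the diagonals are regular or rigid by Theorem~\ref{thm:class}. In the regular case take $D$ from Definition~\ref{def:regular}. In the rigid case take $D=G_0\circ\Lambda^{-1}$ for some $G_0\in\cL$, since $G_0(cx+d)=D\{\Lambda(cx+d)\}$. Part~(ii) follows from Theorem~\ref{thm:class} and the first paragraph of its proof.
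\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:allD}]
Let $W$, $Y\sim\Lambda$ and $(Z_i)$ be independent, and put
\[
X_i=\max\{Y,\;Z_i+\min(W,Z_i)\}.
\]
This sequence is exchangeable. Its margin is the product $F_1=\Lambda K$, where $K$ is the distribution function of $Z_1+\min(W,Z_1)$. The function $K$ is continuous, and $1-K(x)\le1-\Phi(x/2)=o(\e^{-x})$. Hence $-\log F_1(x)=\e^{-x}\{1+o(1)\}$, that is, $\Lambda^{-1}\{F_1(x)\}-x\to0$ as $x\to\infty$.

Almost surely, $M_n=Z_{(n)}+W$ for all large $n$. With $U_i=F_1(X_i)$ we thus get $\Lambda^{-1}(V_n)-t_n\to W$ in probability. For $r_n=\exp(t_n)$ it follows that $V_n^{r_n}\indist\Lambda(W)$. Choosing $W\sim D\circ\Lambda$ gives \eqref{eq:HHN}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
(i) By Theorem~\ref{thm:class}, it suffices to show that regularity is equivalent to the commutativity of $\Gamma$. Shifting the origin conjugates $\Gamma$ by a translation, so we may assume $0\in I$.

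Suppose that the elements of $\Gamma$ commute. Let $\alpha$ and $\tilde\alpha$ be two subsequential limits in Lemma~\ref{lem:param}(ii), and let $s,t\in I\setminus\{0\}$. By \eqref{eq:cocycle} and Lemma~\ref{lem:param}(i), the maps $z\mapsto t+\alpha(t)z$ and $z\mapsto s+\tilde\alpha(s)z$ belong to $\Gamma$. Since they commute,
\[
\{\alpha(t)-1\}/t=\{\tilde\alpha(s)-1\}/s .
\]
So all subsequential limits equal $1+\zeta t$ for one constant $\zeta$, and Lemma~\ref{lem:gauge} gives regularity.

Conversely, let the diagonals be regular and put $K=\tau\circ F_0$. By Theorem~\ref{thm:domain}(i), $K^{r_n}\circ A_n\to H$ for some $H\in\GEV$. If $A_{n_k}^{-1}A_{m_k}\to A\in\Gamma$, then
\[
K^{r_{m_k}}\circ A_{m_k}\to H\qquad\text{and}\qquad K^{r_{n_k}}\circ A_{m_k}\to H\circ A .
\]
Along a subsequence, $r_{n_k}/r_{m_k}\to s\in[0,\infty]$. If $s=0$, then $H\circ A=1$ on $\{H>0\}$. If $s=\infty$, then $H\circ A=0$ on $\{H<1\}$. Both are impossible, because $H$ omits at least one of the values $0$ and $1$. Hence $H\circ A=H^s$ with $s\in(0,\infty)$. For $A,A'\in\Gamma$ with exponents $s,s'$ we obtain $H\circ AA'=H^{ss'}=H\circ A'A$, and so $AA'=A'A$.

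(ii) Assume \eqref{eq:central} with $G=G_0$. Shifting the origin in $A_n$ and $B_n$ by the same amount preserves both this assumption and the claim, so let $0\in E$. The function $g$ of Proposition~\ref{prop:change} is analytic and strictly increasing, and $g(Z)\sim G_0$ for $Z\sim G_0$. It therefore fixes every quantile of $G_0$ and is the identity. Proposition~\ref{prop:change}(ii) now gives \eqref{eq:rigiddomain}.

Conversely, assume \eqref{eq:rigiddomain} and let $t'<y<t''$ be points of $I$. Eventually $F_0(A_n(t'))\le F(B_n(y))<F_0(A_n(t''))$. All limit points of $\delta_n\{F(B_n(y))\}$ thus lie in $[G_0(t'),G_0(t'')]$. Letting $t',t''\to y$ gives convergence to $G_0(y)$ for $y\in I$, and by monotonicity for all $y\in\IR$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that vanishing diagonals satisfy \eqref{eq:ref} with $I=\IR$, and let $A=\lim_k A_{n_k}^{-1}A_{m_k}\in\Gamma$. We show that $A$ is a translation. After passing to a subsequence and, if necessary, replacing $A$ by its inverse, we have $m_k\ge n_k$. Then $\delta_{m_k}\le\delta_{n_k}$ gives $G_0\le G_0\circ A$, and hence $G_0\le G_0\circ A^j$ for all $j\in\IN$. If the slope of $A$ is not $1$, let $z^*$ be its fixed point and let $j\to\infty$. A slope greater than $1$ gives $G_0(z)=0$ for $z<z^*$, and a slope less than $1$ gives $G_0(z^*)=1$. Both contradict $I=\IR$. Thus $\Gamma$ consists of translations, and the diagonals are regular by Proposition~\ref{prop:test}(i).

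Now let the support of $G_0$ be bounded on one side, and let $W\sim G_0$ be independent of $(Z_i)$. After a translation, which does not change the type, we have $\epsilon W\ge0$ for a constant $\epsilon\in\{-1,1\}$. Define affine maps
\[
\Psi_t(w)=\e^{\epsilon t}\{w+\epsilon(2+\sin t)\},\qquad t\in\IR .
\]
For $\epsilon w\ge0$, the derivative of $\Psi_t(w)$ with respect to $t$ is $\e^{\epsilon t}(\epsilon w+2+\sin t+\epsilon\cos t)>0$. The exchangeable sequence $X_i=\Psi_{Z_i}(W)$ therefore has a continuous margin $F_0$, and $M_n=\Psi_{Z_{(n)}}(W)$. If $\epsilon=1$, then $M_n\to\infty$ almost surely. If $\epsilon=-1$, then $X_i<0$ and $M_n\to0$ almost surely. In both cases $F_0(M_n)\to1$, so the diagonals of $U_i=F_0(X_i)$ are vanishing. Next,
\[
\Psi_t^{-1}\Psi_s(w)=\e^{\epsilon(s-t)}\{w+\epsilon(2+\sin s)\}-\epsilon(2+\sin t).
\]
Since $Z_{(n)}-t_n\to0$ in probability, it follows that $\Psi_{t_n}^{-1}(M_n)\to W$ in probability. Thus \eqref{eq:ref} holds with $A_n=\Psi_{t_n}$.

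We have $t_n\to\infty$ and $t_{n+1}-t_n\to0$. For each $\vartheta\in\IR$ there are hence $n_k\to\infty$ with $t_{n_k}-2\pi k\to\vartheta$. Taking $m_k=n_{k+1}$ shows that $\Gamma$ contains the affine map with slope $\e^{2\pi\epsilon}$ and fixed point $-\epsilon(2+\sin\vartheta)$. Two such maps with different fixed points do not commute. By Proposition~\ref{prop:test}(i), the diagonals are rigid.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Balkema(1973)]{Ba}
Balkema, A.~A. (1973). \emph{Monotone Transformations and Limit Laws}. Mathematical Centre Tracts 45. Mathematisch Centrum, Amsterdam.

\bibitem[Ballerini(1994)]{Bal}
Ballerini, R. (1994). Archimedean copulas, exchangeability, and max-stability. \emph{Journal of Applied Probability}, 31, 383--390.

\bibitem[Berman(1962a)]{Be62a}
Berman, S.~M. (1962a). Equally correlated random variables. \emph{Sankhy\=a, Series A}, 24, 155--156.

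\bibitem[Berman(1962b)]{Be62b}
Berman, S.~M. (1962b). Limiting distribution of the maximum term in sequences of dependent random variables. \emph{Annals of Mathematical Statistics}, 33, 894--908.

\bibitem[Bingham and Ostaszewski(2019)]{BO}
Bingham, N.~H. and Ostaszewski, A.~J. (2019). General regular variation, Popa groups and quantifier weakening. arXiv:1901.05996.

\bibitem[de~Haan and Ferreira(2006)]{dHF}
de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer, New York.

\bibitem[Doukhan et~al.(2015)]{DJL}
Doukhan, P., Jakubowski, A. and Lang, G. (2015). Phantom distribution functions for some stationary sequences. \emph{Extremes}, 18, 697--725.

\bibitem[Fisher and Tippett(1928)]{FT}
Fisher, R.~A. and Tippett, L.~H.~C. (1928). Limiting forms of the frequency distribution of the largest or smallest member of a sample. \emph{Proceedings of the Cambridge Philosophical Society}, 24, 180--190.

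\bibitem[Gnedenko(1943)]{Gn}
Gnedenko, B. (1943). Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire. \emph{Annals of Mathematics}, 44, 423--453.

\bibitem[Herrmann et~al.(2024)]{HHN}
Herrmann, K., Hofert, M. and Ne\v{s}lehov\'a, J.~G. (2024). Limiting behavior of maxima under dependence. arXiv:2405.02833.

\bibitem[Jakubowski(1993)]{Ja}
Jakubowski, A. (1993). An asymptotic independent representation in limit theorems for maxima of nonstationary random sequences. \emph{Annals of Probability}, 21, 819--830.

\bibitem[Leadbetter et~al.(1983)]{LLR}
Leadbetter, M.~R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, New York.

\bibitem[Mittal and Ylvisaker(1975)]{MY}
Mittal, Y. and Ylvisaker, D. (1975). Limit distributions for the maxima of stationary Gaussian processes. \emph{Stochastic Processes and their Applications}, 3, 1--18.

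\bibitem[O'Brien(1987)]{OB}
O'Brien, G.~L. (1987). Extreme values for stationary and Markov sequences. \emph{Annals of Probability}, 15, 281--291.

\bibitem[Resnick(1987)]{Re}
Resnick, S.~I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, New York.

\bibitem[R\"uschendorf(2009)]{Ru}
R\"uschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{Journal of Statistical Planning and Inference}, 139, 3921--3927.

\bibitem[W\"uthrich(2004)]{Wu}
W\"uthrich, M.~V. (2004). Extreme value theory and Archimedean copulas. \emph{Scandinavian Actuarial Journal}, 2004(3), 211--228.

\end{thebibliography}

\end{document}
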